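\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\NAP}{\operatorname{NAP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\graft}{\curvearrowright}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Ruling out volume-preserving integrators\\ built from finitely many stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

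\begin{abstract}
  An aromatic integrator is a numerical scheme for $y'=f(y)$ whose
  formulas make sense in every dimension and commute with affine
  changes of coordinates. It has been asked whether such a scheme can
  preserve volume for every divergence-free $f$. We prove that it
  cannot, if one step evaluates $f$ and finitely many of its
  derivatives at finitely many points, whatever use it makes of these
  values. The obstruction is computed in the Hopf algebra of rooted
  trees, by comparison with the $\NAP$ product. We also show that in
  dimension at least three no derivative-free scheme with finitely
  many stages preserves volume, even without linear equivariance.
\end{abstract}

\section{Introduction}

Rooted trees have been the language of numerical integrators since the
work of Butcher \cite{butcher}. A Runge--Kutta method expands as a
series indexed by trees, called a B-series, and its geometric
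properties can be read from the coefficients. Many methods are
symplectic, for instance. Preservation of volume has proved much harder
to obtain.

Feng and Shang \cite{fengshang} showed that the usual methods already
fail on linear equations in dimension three. They built
volume-preserving schemes which require antiderivatives of the vector
field. Chartier and Murua \cite{cm} and Iserles, Quispel and Tse
\cite{iqt} then proved that the exact flow is the only consistent
B-series that preserves volume. Their proofs involve graphs with
cycles, now called aromas. Allowing aromas in the method itself gives
the aromatic B-series, which describe all local affine-equivariant
integrators \cite{mkv}. Many such series do preserve volume. This
raised the question, discussed in \cite{mkv,bogfjellmo,lmmv}, whether
one of them is the expansion of an actual integrator.

The closest earlier result is due to Laurent, McLachlan, Munthe-Kaas and
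Verdier \cite{lmmv}. They describe the volume-preserving aromatic
series, and deduce from the coefficients of the linear trees that no
aromatic Runge--Kutta method preserves volume. This argument does not
apply to exponential integrators, which are exact on linear equations.
An operadic treatment of the underlying complexes was given by Dotsenko
and Laubie \cite{dl}.

The aim of this article is to answer the question, in the negative, for
all methods that use a finite amount of information on $f$. We allow any
finite number of stages, explicit or implicit, and any finite number of
derivatives at each stage. These data may be combined by arbitrary power
series. Our main result (Theorem~\ref{main_thm}) is that no consistent
aromatic method of this kind preserves volume.

The proof has two parts. The first reduces the problem to a single
stage. It extends the classical fact that the stages of an irreducible
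Runge--Kutta method are independent \cite{hs}, \cite[\S VI.7]{hlw}. The
second shows that a single stage is impossible, by integrating by parts
along the cycle of an aroma.

The second part resembles a computation of Chapoton and Livernet
\cite{cl}. They identify the Hopf algebra of Connes and Kreimer
\cite{ck} with the incidence Hopf algebra of the operad $\NAP$, whose
product grafts only at the root, and they use this simpler product to
compute inverses. Here integration by parts is the antipode of the dual
Hopf algebra, and its leading term is given by the $\NAP$ product. This
leading term is enough to produce an obstruction.

In the last section, we pass to integrators in a fixed dimension and
work out two examples.

\section{Aromatic trees and integrators}

Here we recall aromatic trees, then define the methods under
consideration. The ground field $\KK$ has characteristic zero, and
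vector fields are polynomial unless otherwise stated.

\subsection{Graphs and their differentials}

Graphs are finite and directed. The \textbf{valence} of a vertex is its
number of incoming edges. A graph is \textbf{closed} if every vertex has
exactly one outgoing edge. An \textbf{aroma} is a connected closed
graph. It has exactly one cycle, called a \textbf{loop} if its length is
one. In a rooted tree, edges point towards the root. An
\textbf{aromatic tree} is the disjoint union of a rooted tree and of
some aromas, possibly none.

Let $f$ be a vector field on $\KK^d$ and $h$ a formal variable. Give an
index $i_v$ to each vertex $v$ of a graph, and attach to $v$ the factor
\begin{equation*}
  h\,\partial_{i_{w_1}}\cdots\partial_{i_{w_k}} f^{i_v},
\end{equation*}
where $w_1,\dots,w_k$ are the vertices with an edge to $v$. Multiply
these factors and sum over all indices except that of the root. This is
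the \textbf{differential} of the graph. It is a function for a closed
graph and a vector field for an aromatic tree.

The \textbf{extension by zero} of $f$ to a larger dimension is the field
$(y,y')\mapsto(f(y),0)$. It leaves the differentials of closed graphs
unchanged, and extends those of aromatic trees by zero.

The next lemma is standard \cite{cm,iqt}.

\begin{lemma}\label{independent}
  A series of closed graphs vanishes on all divergence-free fields in
  all large dimensions if and only if it involves only graphs with a
  loop.
\end{lemma}

\begin{proof}
  A loop contributes a derivative of the divergence. Conversely, let
  $\Gamma$ be a closed graph without loops, with vertex set $V$. The
  field on $\KK^V$ given by $f^v=\lambda_v\prod_{w\to v}y_w$ is
  divergence-free, and so are its extensions by zero. In the
  differential at $y=0$ of a closed graph $\Gamma'$, the coefficient of
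  $\prod_v\lambda_v$ is $h^{|V|}$ times the number of isomorphisms from
  $\Gamma'$ to $\Gamma$.
\end{proof}

\subsection{Methods}

Let $\JJ^r$ be the space of $r$-jets at the origin of vector fields on
$\KK^d$, and $\JJ^r_0$ the subspace of jets of divergence-free fields.
We write $j^rf(y)$ for the $r$-jet at the origin of $f(y+\cdot)$.

A \textbf{method} with $s$ stages and $r$ derivatives, in dimension $d$,
is a family $\Psi_0,\dots,\Psi_s$ of formal power series on $(\JJ^r)^s$,
with values in $\KK^d$ and without constant term. Its stages $Y_i$ and
its output $\Phi$ are the unique elements of $\KK[y][[h]]^d$ such that
\begin{equation}\label{method}
  \begin{aligned}
    Y_i&=y+\Psi_i\bigl(h\,j^rf(Y_1),\dots,h\,j^rf(Y_s)\bigr),
    \qquad 1\le i\le s,\\
    \Phi&=y+\Psi_0\bigl(h\,j^rf(Y_1),\dots,h\,j^rf(Y_s)\bigr).
  \end{aligned}
\end{equation}
The method is \textbf{consistent} if $\Phi=y+hf(y)+O(h^2)$ for every
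$f$. It \textbf{preserves volume} if $\det D\Phi=1$ for every
divergence-free $f$.

No convergence is assumed. An integrator defined by smooth maps $\Psi_i$
gives a method by Taylor expansion, and this method preserves volume if
the integrator does.

A method is \textbf{reduced} if, for all $i\ne j$, one has $Y_i\ne Y_j$
for some divergence-free $f$. If $Y_i=Y_j$ for all such $f$, one can
delete the stage $j$ and use the jet at $Y_i$ in its place. By
uniqueness in (\ref{method}), this does not change $\Phi$ on
divergence-free fields. It also preserves consistency.

\subsection{Aromatic methods}

Colour the vertices of aromatic trees by $1,\dots,s$, and evaluate the
factor of a vertex of colour $j$ on the $j$-th jet. A \textbf{finite
aromatic method} is a family $\Psi_0,\dots,\Psi_s$ of formal series of
coloured aromatic trees, in which all valences are at most some integer
$r$. It defines a method in each dimension, and we say that it preserves
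volume if all these methods do. It is consistent if and only if
\begin{equation}\label{consistent}
  b_1+\dots+b_s=1,
\end{equation}
where $b_j$ is the coefficient in $\Psi_0$ of the single vertex of
colour $j$.

This class contains Runge--Kutta, multiderivative, Rosenbrock and
exponential Rosenbrock methods. It contains the exact flow of a Taylor
polynomial of $f$ of fixed degree. It is stable under composition and
under taking adjoints, and coefficients may be replaced by power series
in aromas of bounded valence.

\section{From many stages to one}

Here we fix a dimension $d\ge2$ and a method, not necessarily aromatic.
We show that if it preserves volume, then so does each stage on its own.

Equations (\ref{method}) still make sense if a different field $f_i$ is
evaluated at each stage $Y_i$. Differentiating them gives a linear
system for the matrices $DY_i$, whose matrix is the identity modulo $h$.
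Hence there is a power series $\Delta$ on $(\JJ^{r+1})^s$, without
constant term and depending only on the method, such that
\begin{equation}\label{delta}
  \det D\Phi-1=
  \Delta\bigl(h\,j^{r+1}f_1(Y_1),\dots,h\,j^{r+1}f_s(Y_s)\bigr).
\end{equation}

\begin{proposition}\label{colours}
  If the method is reduced and preserves volume, then $\Delta$ vanishes
  on $(\JJ_0^{r+1})^s$.
\end{proposition}

\begin{proof}
  For each pair $i\ne j$, choose a divergence-free field for which
  $Y_i\ne Y_j$. After a translation, these stages differ at $y=0$. For a
  generic linear combination $f$ of the chosen fields, the points
  $\eta_i=Y_i(0)\in h\KK[[h]]^d$ are then pairwise distinct.

  Suppose that the restriction of $\Delta$ to $(\JJ_0^{r+1})^s$ is not
  zero. Let $\Delta_m$ be its non-zero homogeneous part of least degree
  $m$. For $1\le l\le m$, take a skew-symmetric matrix $\sigma_l$ over
  $\KK$, a vector of indeterminates $\xi_l$ and a commuting variable
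  $\eps_l$ of square zero. The formal field
  \begin{equation*}
    \widetilde f=f+\sum_{l=1}^m\eps_l\,e^{\xi_l\cdot y}\,\sigma_l\xi_l
  \end{equation*}
  is divergence-free. Each coefficient of $\det D\Phi(0)-1$ is a
  polynomial in a finite jet of the field, and vanishes on
  divergence-free jets. It therefore vanishes for $\widetilde f$.

  Write $\eta_i+\zeta_i$ for the stages of $\widetilde f$ at $y=0$. The
  $(r+1)$-jet of $\widetilde f$ at the $i$-th stage is
  \begin{equation}\label{jets}
    Z_i=j^{r+1}f(\eta_i+\zeta_i)
    +\sum_l\eps_l\,E_{l,i}\,e^{\xi_l\cdot\zeta_i}\,\gamma_l ,
  \end{equation}
  where $E_{l,i}=e^{\xi_l\cdot\eta_i}$ and $\gamma_l$ is the $(r+1)$-jet
  of $e^{\xi_l\cdot y}\sigma_l\xi_l$ at the origin.

  Treat the $E_{l,i}$ for a moment as indeterminates, and solve the
  stage equations for $\zeta_i$ in the nilpotent ideal generated by the
  $\eps_l$. All Taylor expansions in the $\zeta_i$ and $\eps_l$ are then
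  finite. For $I\subset\{1,\dots,m\}$, the coefficients of
  $\prod_{l\in I}\eps_l$ in the $\zeta_i$ satisfy a linear system over
  $\KK[[h]]$. Its matrix is the identity modulo $h$, and its right-hand
  side involves only the coefficients for proper subsets of $I$. By
  induction, they are combinations of monomials
  $\prod_{l\in I}E_{l,\kappa(l)}$ with coefficients in $h\KK[[h]][\xi]$.

  The coefficient of $\eps_1\cdots\eps_m$ in $\Delta(hZ_1,\dots,hZ_s)$
  thus has the form
  \begin{equation*}
    \sum_{\kappa:\{1,\dots,m\}\to\{1,\dots,s\}}
    p_\kappa\prod_{l=1}^mE_{l,\kappa(l)},
    \qquad p_\kappa\in\KK[[h]][\xi].
  \end{equation*}
  It becomes zero when $E_{l,i}=e^{\xi_l\cdot\eta_i}$. The linear forms
  $\sum_l\xi_l\cdot\eta_{\kappa(l)}$ over the field $\KK((h))$ are
  pairwise distinct, so their exponentials are linearly independent over
  $\KK((h))[\xi]$. Hence every $p_\kappa$ is zero.

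  The $Z_i$ are divergence-free jets, and (\ref{jets}) gives
  \begin{equation*}
    Z_i\equiv j^{r+1}f(0)+\sum_l\eps_lE_{l,i}\gamma_l \pmod h.
  \end{equation*}
  So the coefficient of $h^m$ in $p_\kappa$ is the polarization of
  $\Delta_m$, evaluated on the jets $\gamma_l$ placed in the summands
  $\kappa(l)$.

  Finally, the jets $\gamma_l$ span $\JJ_0^{r+1}$ as $\sigma_l$ and
  $\xi_l$ take all values over $\KK$. Indeed, every divergence-free
  field is the divergence of a skew-symmetric matrix of polynomials, and
  the $(r+2)$-jets of exponentials span all $(r+2)$-jets of functions.
  Therefore $\Delta_m=0$, a contradiction.
\end{proof}

For $1\le j\le s$, let $\alpha_j$ and $\beta_j$ be the series on $\JJ^r$
obtained from $-\Psi_j$ and $\Psi_0-\Psi_j$ by setting all jets to zero
except the $j$-th. Given $f$, we use the same names for the maps
$z\mapsto\alpha_j(h\,j^rf(z))$ and $z\mapsto\beta_j(h\,j^rf(z))$.

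\begin{corollary}\label{onestage}
  If the method is reduced and preserves volume, then for every $j$ and
  every divergence-free $f$ one has
  \begin{equation}\label{samedet}
    \det(\Id+D\alpha_j)=\det(\Id+D\beta_j).
  \end{equation}
\end{corollary}

\begin{proof}
  Take $f_j=f$ and $f_i=0$ for $i\ne j$. Then $\det D\Phi=1$ by
  (\ref{delta}) and Prop.~\ref{colours}. Moreover
  $y=Y_j+\alpha_j(Y_j)$ and $\Phi=Y_j+\beta_j(Y_j)$. The chain rule
  gives (\ref{samedet}) at the point $Y_j$, and $y\mapsto Y_j$ is an
  invertible formal map.
\end{proof}

\section{The Hopf algebra of trees and the aromas}

Here we describe aromas as cyclic words in a free module over the Lie
algebra of rooted trees. We then use the antipode to integrate by parts.
From now on graphs are not coloured.

\subsection{Two ways of grafting}

Let $\lie$ be the vector space spanned by rooted trees. Let $t\graft t'$
be the sum of the trees obtained by grafting the root of $t$ on a vertex
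of $t'$. This product is pre-Lie \cite{prelie}, so that $\lie$ is a Lie
algebra which acts on itself by $\graft$. The term in which $t$ is
grafted on the root of $t'$ is the $\NAP$ product $t'\triangleleft t$.

Let $U$ be the vector space spanned by forests. As in \cite{cl}, we
identify a forest $u=t_1\cdots t_k$ with the tree obtained by joining
$t_1,\dots,t_k$ to a new root. The number $k$ is the \textbf{valence} of
$u$. Let $U_{\le r}$ be the span of the forests of valence at most $r$.
The action $\graft$ becomes an action of $\lie$ on $U$, and
\begin{equation}\label{nap}
  t\cdot u=tu+(\text{forests of the same valence as }u).
\end{equation}
The forest $tu$ is the $\NAP$ product.

By (\ref{nap}) and the Poincar\'e--Birkhoff--Witt theorem, acting on the
empty forest is an isomorphism of filtered $\lie$-modules from the
enveloping algebra of $\lie$ to $U$ (see \cite{og}). We identify these
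two spaces. Then $U$ is the Hopf algebra of Grossman and Larson
\cite{gl}, dual to the incidence Hopf algebra of $\NAP$. Denote its
product by $*$ and its antipode by $S$. For a forest
$u=t_1\cdots t_k$, one has
\begin{equation}\label{antipode}
  S(u)\equiv(-1)^k\,t_k*\dots*t_1\pmod{U_{\le k-1}}.
\end{equation}

\subsection{Integration by parts}

Let $\xi$ be a $\KK$-valued function on rooted trees, extended
multiplicatively to forests. Fix $r\ge0$. For $I\subset\{1,\dots,n\}$,
let $\operatorname{ev}_{I,\xi}:U^{\otimes n}\to U^{\otimes(n-|I|)}$ be
the linear map that replaces each forest $u$ in a position of $I$ by
$\xi(u)$ if its valence is $r$, and by $0$ otherwise. The Lie algebra
$\lie$ acts on $U^{\otimes n}$ by the Leibniz rule.

The following is an algebraic version of a known property of null
Lagrangians: they are affine in rank-one directions of the highest
derivatives \cite{bco}.

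\begin{proposition}\label{parts}
  Let $\omega$ belong both to $\lie\cdot U^{\otimes n}$ and to
  $(U_{\le r})^{\otimes n}$. If $|I|\ge2$, then
  $\operatorname{ev}_{I,\xi}(\omega)=0$.
\end{proposition}

\begin{proof}
  Put $k=|I|$. After permuting the factors, we may assume that $1\in I$.
  Let $I'=I\setminus\{1\}$. Define
  $\pi:U\otimes U^{\otimes(n-1)}\to U^{\otimes(n-1)}$ by
  $\pi(u\otimes w)=S(u)\cdot w$. For $t\in\lie$,
  \begin{equation*}
    \pi\bigl(t\cdot(u\otimes w)\bigr)
    =S(t*u)\cdot w+S(u)\cdot(t\cdot w)=0 .
  \end{equation*}
  Hence $\pi(\omega)=0$.

  Grade $U^{\otimes(n-1)}$ by the sum of the valences in the positions
  of $I'$. By (\ref{nap}), a tree $t$ raises this degree by at most one.
  The part that raises it is $\sum_{l\in I'}m_l(t)$, where $m_l(t)$
  multiplies the forest in position $l$ by $t$.

  Let $u_1,\dots,u_n$ be forests of valence at most $r$. The part of
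  degree $rk$ of $\pi(u_1\otimes\dots\otimes u_n)$ is zero unless $u_l$
  has valence $r$ for all $l\in I$. In that case, if
  $u_1=t_1\cdots t_r$, it is equal by (\ref{antipode}) to
  \begin{equation*}
    (-1)^r\prod_{i=1}^r\Bigl(\sum_{l\in I'}m_l(t_i)\Bigr)
    (u_2\otimes\dots\otimes u_n).
  \end{equation*}
  Now take the part of degree $rk$ of $\pi(\omega)=0$, and apply $\xi$
  in each position of $I'$. This gives
  $(1-k)^r\operatorname{ev}_{I,\xi}(\omega)=0$.
\end{proof}

\subsection{Words and aromas}

Let $\OO$ be the free associative algebra on letters $x_u$ indexed by
forests. The valence of $x_u$ is that of $u$. The word
$x_{u_1}\cdots x_{u_n}$ stands for a rooted tree with a marked vertex:
the path from the root to the marked vertex has $n$ vertices, and the
trees of $u_i$ are attached to the $i$-th one. We grade everything by
the number of vertices and allow infinite series.

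For a rooted tree $t$, let $Dt\in\OO$ be the sum of all ways of marking
a vertex. It represents the Jacobian matrix of the differential of $t$.
Forgetting the mark sends $Dt$ to $|t|\,t$, so $D$ is injective. We shall
use the following observation.

\begin{lemma}\label{last}
  If all valences in $t$ are at most $r$, then all letters in $Dt$ have
  valence at most $r$, and a letter of valence $r$ can only be the last
  letter of a word. Such a letter occurs exactly when the marked vertex
  has valence $r$.
\end{lemma}

\begin{proof}
  At the marked vertex, the letter records all incoming edges. At the
  other vertices of the path, it omits the edge that belongs to the
  path.
\end{proof}

Aromas are the same as non-empty cyclic words in the letters $x_u$. Let
$\CC$ be their span, and let $\tr$ send a word to its cyclic class. The
aromas with a loop are the cyclic words of length one. Grafting a tree
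$t$ on all the vertices of an aroma is the derivation
$x_u\mapsto x_{t\cdot u}$. This action of $\lie$ on $\CC$ preserves the
length of words.

For a series $\alpha$ of rooted trees, put $J_\alpha=1+D\alpha$. We write
$\alpha\sim\beta$ if each homogeneous part of
\begin{equation*}
  \tr\log J_\beta-\tr\log J_\alpha
\end{equation*}
is the sum of an element of $\lie\cdot\CC$ and of a combination of aromas
with a loop.

\begin{proposition}\label{connected}
  Let $\alpha,\beta$ be series of aromatic trees. Assume that
  $\det(\Id+D\alpha)=\det(\Id+D\beta)$ for all divergence-free fields in
  all large dimensions. Let $\alpha^0,\beta^0$ be obtained by deleting
  all terms that contain an aroma. Then $\alpha^0\sim\beta^0$.
\end{proposition}

\begin{proof}
  Expand
  $\log\det(\Id+D\alpha)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\tr(D\alpha)^k$
  as a series of closed graphs. For aromatic trees $\tau_1,\dots,\tau_k$,
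  the trace of $D\tau_1\cdots D\tau_k$ is the sum over all ways of adding,
  for each $i$ modulo $k$, an edge from the root of $\tau_{i+1}$ to a
  vertex of $\tau_i$.

  A closed graph has as many components as cycles. The aromas of the
  $\tau_i$ keep their cycles. A new cycle appears exactly when every new
  edge ends in a rooted component. So the result is connected in only
  two cases.

  In the first case, no $\tau_i$ has an aroma. These terms add up to
  $\tr\log J_{\alpha^0}$. In the second case, there is a single aroma
  $\theta$ in all, and one new edge ends in it. The other new edges
  assemble the rooted components into a tree $t$. Summing over the end
  of the edge in $\theta$ gives $t\cdot\theta\in\lie\cdot\CC$.

  The same holds for $\beta$. By Lemma~\ref{independent}, the two
  expansions have the same coefficient on every aroma without a loop.
\end{proof}

\section{Series of bounded valence}

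Here we show that the relation $\sim$ is trivial on series of rooted
trees whose valences are bounded.

Let $\alpha$ be a series of rooted trees with valences at most $r$. Call
a letter \textbf{high} if its valence is $r$, and \textbf{low} if its
valence is smaller. By Lemma~\ref{last}, one can write
\begin{equation*}
  J_\alpha=L_\alpha\,(1+N_\alpha),
\end{equation*}
where $L_\alpha$ is the part of $J_\alpha$ with only low letters, and
each word of $N_\alpha$ consists of low letters followed by one high
letter. Moreover $N_\alpha\ne0$ if and only if a vertex of valence $r$
occurs in $\alpha$.

\begin{proposition}\label{high}
  If $\alpha,\beta$ have valences at most $r$ and $\alpha\sim\beta$, then
  $N_\alpha=N_\beta$.
\end{proposition}

\begin{proof}
  By the Baker--Campbell--Hausdorff formula,
  \begin{equation*}
    \tr\log J_\alpha=\tr\log L_\alpha+\tr\log(1+N_\alpha).
  \end{equation*}
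  For $k\ge1$, the part of $\tr\log J_\beta-\tr\log J_\alpha$ with
  exactly $k$ high letters is therefore
  \begin{equation}\label{kpart}
    \frac{(-1)^{k-1}}{k}\bigl(\tr N_\beta^k-\tr N_\alpha^k\bigr).
  \end{equation}

  Let $\xi$ be a finitely supported function on rooted trees. Substitute
  $\xi(u)X$ for each high letter $x_u$, where $X$ is a new letter. We
  claim that (\ref{kpart}) becomes zero when $k\ge2$.

  Indeed, summing over rotations embeds the cyclic words of length $n$
  in $U^{\otimes n}$, compatibly with the action of $\lie$. For $n\ge2$,
  each homogeneous part of length $n$ of
  $\tr\log J_\beta-\tr\log J_\alpha$ is sent to an element $\omega$ as in
  Prop.~\ref{parts}. So $\operatorname{ev}_{I,\xi}(\omega)=0$ for every
  $I$ with $k$ elements. Keep only the terms with low letters outside
  $I$. This is the part of the substituted tensor in which $X$ occupies
  exactly the positions of $I$. All these parts vanish, which proves the
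  claim.

  The substitution sends $N_\alpha$ to $\sum_w a_w(\xi)\,wX$ and
  $N_\beta$ to $\sum_w b_w(\xi)\,wX$, where $w$ runs over words in low
  letters. The coefficient of the cyclic word $(wX)^k$ gives
  \begin{equation*}
    a_w(\xi)^k=b_w(\xi)^k\qquad(k\ge2).
  \end{equation*}
  The cases $k=2$ and $k=3$ imply $a_w(\xi)=b_w(\xi)$. The coefficient
  of the monomial $\xi(u)$ in $a_w(\xi)$ is the coefficient of $wx_u$ in
  $N_\alpha$, and similarly for $\beta$. As $\xi$ is arbitrary,
  $N_\alpha=N_\beta$.
\end{proof}

The next step uses the symmetry of second derivatives.

\begin{proposition}\label{fork}
  If $\alpha,\beta$ have valences at most $r$ and
  $N_\alpha=N_\beta\ne0$, then $\alpha=\beta$.
\end{proposition}

\begin{proof}
  The series $W=J_\beta J_\alpha^{-1}=L_\beta L_\alpha^{-1}$ has only low
  letters. It is enough to prove that $W=1$, since $D$ is injective.

  We use rooted trees with extra leaves labelled $\mathsf v$ and
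  $\mathsf w$. For a word $\omega$ and a tree $\tau$, let $\omega[\tau]$
  be obtained by grafting $\tau$ on the marked vertex, with
  $1[\tau]=\tau$. Thus $(\omega\omega')[\tau]=\omega[\omega'[\tau]]$. Let
  $\partial_\tau$ be the sum of the graftings of $\tau$ on all
  unlabelled vertices. One has
  $J_\alpha[\mathsf w]=\mathsf w+\partial_{\mathsf w}\alpha$.

  Applying $\partial_{\mathsf v}$ to
  $J_\beta[\mathsf w]=W[J_\alpha[\mathsf w]]$ gives
  \begin{equation*}
    \partial_{\mathsf v}\partial_{\mathsf w}\beta
    =(\partial_{\mathsf v}W)\bigl[J_\alpha[\mathsf w]\bigr]
    +W[\partial_{\mathsf v}\partial_{\mathsf w}\alpha].
  \end{equation*}
  Hence $(\partial_{\mathsf v}W)[J_\alpha[\mathsf w]]$ is symmetric in
  $\mathsf v$ and $\mathsf w$. Substitute $J_\alpha^{-1}[\mathsf v]$ for
  $\mathsf v$ and $J_\alpha^{-1}[\mathsf w]$ for $\mathsf w$. We find
  that
  \begin{equation*}
    H=\bigl(\partial_{J_\alpha^{-1}[\mathsf v]}W\bigr)[\mathsf w]
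  \end{equation*}
  is symmetric as well.

  In a tree with the two leaves $\mathsf v,\mathsf w$, call
  \textbf{fork} the last vertex common to the paths from the root to
  these leaves. Such a tree is described uniquely by a tuple
  $(\omega_1,u,\omega_2,\omega_3)$. The word $\omega_1$ is read from the
  root to the fork, $\omega_2$ from the fork to $\mathsf w$, and
  $\omega_3$ from the fork to $\mathsf v$, always omitting the fork
  itself. The forest $u$ consists of the other trees attached to the
  fork. For every tree occurring in $H$, the word $\omega_2$ is a suffix
  of a word of $W$, so it has only low letters.

  Suppose that $W\ne1$, and let $q$ be the largest valence of a letter
  of $W$. Choose a word $\omega_1x_u\omega_2$ of $W$ with $u$ of valence
  $q$. Choose also a word $\omega_3$ of $J_\alpha^{-1}$ that contains a
  high letter. There is one, since otherwise $J_\alpha$ would have only
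  low letters.

  The tree $(\omega_1,u,\omega_2,\omega_3)$ can arise in $H$ only by
  grafting $\omega_3[\mathsf v]$ directly on the fork. Indeed, grafting
  inside a tree attached to the fork would require a letter of valence
  $q+1$ in $W$. Its coefficient in $H$ is thus the product of the
  non-zero coefficients of the two chosen words. By symmetry, the tree
  $(\omega_1,u,\omega_3,\omega_2)$ also occurs in $H$. This is
  impossible, because $\omega_3$ has a high letter.
\end{proof}

\begin{corollary}\label{rigid}
  If two series of rooted trees $\alpha,\beta$ have bounded valences and
  $\alpha\sim\beta$, then $\alpha=\beta$.
\end{corollary}

\begin{proof}
  We may assume that they are not both zero. Let $r$ be the largest
  valence occurring in either of them. Then $N_\alpha$ and $N_\beta$ are
  not both zero, and Prop.~\ref{high} and Prop.~\ref{fork} apply.
\end{proof}

\section{Main theorem}

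Here we put together the reduction to one stage and the result on
bounded valences.

\begin{theorem}\label{main_thm}
  Over a field of characteristic zero, no consistent finite aromatic
  method preserves volume.
\end{theorem}

\begin{proof}
  Suppose that such a method exists, and take one with the least number
  of stages. No two stages agree on all divergence-free fields in all
  dimensions, since they could then be merged. By extension by zero, the
  method is reduced in every large dimension.

  By (\ref{consistent}), there is a colour $j$ with $b_j\ne0$. The
  series $\alpha_j$ and $\beta_j$ are obtained from $-\Psi_j$ and
  $\Psi_0-\Psi_j$ by keeping the graphs whose vertices all have colour
  $j$. They are series of aromatic trees with bounded valences, and they
  do not depend on the dimension. By Cor.~\ref{onestage}, they satisfy
  (\ref{samedet}) in every large dimension.

  Prop.~\ref{connected} gives $\alpha_j^0\sim\beta_j^0$, and
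  Cor.~\ref{rigid} gives $\alpha_j^0=\beta_j^0$. But the coefficient of
  the one-vertex tree in $\beta_j^0-\alpha_j^0$ is $b_j\ne0$.
\end{proof}

Both finiteness conditions are needed. The exact flow is given by one
stage and infinitely many derivatives, through its Taylor series. It is
also given by a continuum of stages and no derivative, through the
integral form of the equation.

\section{Application to integrators in a fixed dimension}

\subsection{Equivariant methods}

A method in dimension $d$ is \textbf{equivariant} if the series $\Psi_i$
commute with $\GL_d$.

\begin{theorem}\label{fixed}
  For all $s$ and $r$, there is an integer $\nu=\nu(s,r)$ with the
  following property. If $d\ge\nu$, no consistent equivariant method in
  dimension $d$, with $s$ stages and $r$ derivatives, satisfies
  $\det D\Phi\equiv1\pmod{h^\nu}$ for all divergence-free fields.
\end{theorem}

\begin{proof}
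  Regard as unknowns the coefficients of a finite aromatic method with
  $s$ stages and valences at most $r$. Consider equation
  (\ref{consistent}), together with the vanishing of each coefficient of
  $\det D\Phi-1$ for each divergence-free field over $\QQ$ in each
  dimension. Each of these is a polynomial equation over $\QQ$ in
  finitely many unknowns.

  A solution in an extension of $\QQ$ would preserve volume, because
  rational divergence-free jets are Zariski dense in all divergence-free
  jets. By Theorem~\ref{main_thm} there is no solution in any extension,
  so the equations generate the unit ideal. Finitely many of them
  already do. Choose $\nu$ larger than all the dimensions and exponents
  of $h$ that occur in these.

  By the first fundamental theorem for $\GL_d$ \cite{weyl}, an
  equivariant polynomial map from $(\JJ^r)^s$ to $\KK^d$ is a linear
  combination of complete contractions. These are the coloured aromatic
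  trees with valences at most $r$, as in \cite{mkv}. So an equivariant
  method comes from a finite aromatic method. If it had the stated
  property in a dimension $d\ge\nu$, it would have it in all smaller
  dimensions by extension by zero. Its coefficients would then solve the
  finitely many equations above.
\end{proof}

\subsection{Methods without derivatives}

When only values of $f$ are used, equivariance is unnecessary and the
exact range of dimensions can be given. The next statement covers
partitioned Runge--Kutta methods and all their nonlinear variants. The
final step of its proof is in the spirit of the linear obstruction of
\cite{fengshang}.

\begin{theorem}\label{values}
  In dimension $d\ge3$, no consistent method with $r=0$ preserves
  volume.
\end{theorem}

\begin{proof}
  Suppose that there is one. We may assume that it is reduced. Fix $j$,
  and let $A$ and $B$ be the matrices of the linear parts of $\alpha_j$
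  and $\beta_j$. Apply (\ref{samedet}) at $z=0$ to the field $f(z)=Mz$,
  where $\tr M=0$. This gives
  \begin{equation*}
    \tr (AM)^k=\tr(BM)^k\qquad(k\ge1).
  \end{equation*}
  The case $k=1$ shows that $B=A+b\Id$ for some scalar $b$. The case
  $k=2$ becomes $b\,\tr\bigl((2A+b\Id)M^2\bigr)=0$.

  Squares of traceless matrices span all matrices when $d\ge3$. Indeed,
  for distinct indices $i,l,m$, the matrix units satisfy
  $(e_{il}+e_{lm})^2=e_{im}$ and $(e_{il}+e_{li})^2=e_{ii}+e_{ll}$. So if
  $b\ne0$, then $B=-A=\frac b2\Id$. The case $k=3$ then gives
  $\tr M^3=0$, which fails for
  $M=\operatorname{diag}(1,1,-2,0,\dots,0)$.

  Hence $B=A$ for every $j$. This means that $\Psi_0$ has no linear
  part, which contradicts consistency.
\end{proof}

In dimension two the implicit midpoint rule preserves area, so the bound
on $d$ is sharp.

The proof of Theorem~\ref{fixed} gives no explicit value of $\nu(s,r)$.
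For methods that use derivatives, we have not settled the dimensions
$3\le d<\nu(s,r)$, nor the case without equivariance.

\subsection{Examples of obstructions}

Write $\bullet$ for the one-vertex tree and $x$ for the letter of the
empty forest.

For the implicit midpoint rule, one has $\alpha=-\frac12\bullet$ and
$\beta=\frac12\bullet$. Here $r=0$, and
\begin{equation*}
  \tr\log J_\beta-\tr\log J_\alpha=\tr x+\tfrac1{12}\tr x^3+\cdots.
\end{equation*}
The first term is a loop, and the second is the obstruction. This shows
why both exponents $k=2$ and $k=3$ are needed in Prop.~\ref{high}.

Consider now the exponential Rosenbrock--Euler method
\begin{equation*}
  \Phi=y+h\,\varphi\bigl(hf'(y)\bigr)f(y),
  \qquad\varphi(z)=\frac{e^z-1}{z},
\end{equation*}
which is exact on linear equations. One has $\alpha=0$ and
$\beta=\sum_{n\ge1}\ell_n/n!$, where $\ell_n$ is the linear tree with $n$
vertices. Here $r=1$. Up to loops, the first term of $\tr\log J_\beta$ is
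\begin{equation*}
  -\tfrac13\tr(x\,x_\bullet)=-\tfrac16\;\bullet\cdot\tr(x^2).
\end{equation*}
It lies in $\lie\cdot\CC$, and it is removed by adding
$\frac16h^3\tr\bigl(f'(y)^2\bigr)f(y)$ to $\Phi$. The corrected method
satisfies $\det D\Phi=1+O(h^4)$ on divergence-free fields.

In degree four, the only term with two high letters is
$-\frac18\tr(x_\bullet x_\bullet)$. By Prop.~\ref{parts}, the part of
degree four and length two does not lie in $\lie\cdot\CC$. So no further
correction by terms containing aromas can reach $\det D\Phi=1+O(h^5)$.

\end{document}
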